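\documentclass[aps,prl,onecolumn,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\begin{document}

\title{Exact Fermi Edge of a Luttinger Liquid with a Localized Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Interactions are predicted to suppress the escape of fermions through a localized loss at the Fermi energy, until the noise of the loss stops this fluctuation-induced quantum Zeno effect. Both predictions are perturbative. We compute the emission spectrum of a Tomonaga-Luttinger liquid without expanding in the interaction or in the loss probability, for losses that either do not reflect or do not transmit particles. These two families contain the transparent and the Zeno fixed point. The problem reduces to one nonlinear integral equation, which fixes the Fermi-edge exponent and the dephasing rate. We then show, to all orders in the interaction, that a point-like loss has the same edge at weak and at strong dissipation $\gamma$. The escape probability at the Fermi energy is finite and obeys an anomalous Zeno law $\gamma^{-1/g}$, for Luttinger parameters $1/2<g<3$. At $g=1/3,1/5,\dots$ the dephasing in the Zeno regime disappears.
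\end{abstract}

\maketitle

\emph{Introduction ---} A strong localized loss reflects particles before it can absorb them, so that the loss rate falls as the inverse of the dissipation strength $\gamma$. This quantum Zeno effect (QZE) has been observed in condensates~\cite{Barontini}, and local losses have also been realized in fermionic wires~\cite{Corman}. Fr\"oml, Chiocchetta, Kollath and Diehl~\cite{F19} found a many-body version of it, related to the Kane-Fisher problem~\cite{KF}. Their renormalization group (RG), of first order in the interaction strength $\alpha$, predicts an escape probability that vanishes at the Fermi momentum for every $\gamma$. It does so as $|k-k_F|^\alpha$ for repulsion, and as an inverse logarithm for attraction.

This RG has been extended to impurities of finite size~\cite{Mueller} and to biased wires~\cite{Gievers}. A second-order RG in $\gamma$ or $1/\gamma$ showed that the loss generates an effective temperature, which cuts off the flow~\cite{F20,Review}. All these analyses expand in the interaction or in the loss. To our knowledge, the shape of the edge at the cutoff scale has remained unknown.

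In this work, we solve the problem for purely transmissive and purely reflective losses, nonperturbatively in both parameters. We obtain the emission spectrum, its edge exponent and the dephasing rate. We then establish the limiting form of the edge for the point-like loss of Ref.~\cite{F19}, at weak and strong dissipation and finite interaction strength.

Several ingredients have precedents. The closest is the work of Ngo Dinh, Bagrets and Mirlin on a weak elastic impurity in a biased Luttinger liquid~\cite{NBM}. They found modified exponents and a shot-noise dephasing rate that oscillates with the interaction. The same phase kicks operate in anyon colliders~\cite{RLH}. Nonequilibrium bosonization~\cite{GGM,LS} treats arbitrary transmission when the scattered particles do not act back on the scatterer. Such feedback is known for the low-frequency counting statistics of circuits~\cite{KNB}, and complex edge exponents are known for free fermions~\cite{MAB}. Closed operator families have recently been used to solve other conformal Lindbladians~\cite{TBW,Bai}. The new step here is a family that is closed under both the interaction and the one-body loss, with the feedback included at all times.

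\emph{Microscopic model ---} We set $\hbar=v_F=1$ and consider spinless fermions with linear dispersion,
\begin{equation}
H=-i\int_x\big(\psi_R^\dagger\partial_x\psi_R-\psi_L^\dagger\partial_x\psi_L\big)+\frac12\int_{x,y}V(x-y)\,n(x)n(y).
\label{H}
\end{equation}
The potential is smooth and has range $d$. Density waves have frequency $\omega_q=q/g_q$, with $g_q=[1+\widetilde V(q)/\pi]^{-1/2}$. The Luttinger parameter is $g=g_{q=0}\simeq1-\alpha$. The infinite wire is prepared in its ground state, and a loss at $x=0$ then couples it to an empty Markovian bath.

A particle is transmitted, reflected or lost with bare probabilities $\cT$, $\cR$ and $\eta_k$. We first treat the cases $\cR=0$ and $\cT=0$. These are invariant lines of the RG of Ref.~\cite{F19}, and contain its transparent and Zeno fixed points, respectively. A loss region much wider than the Fermi wavelength is close to one of them at any strength, since it becomes opaque before it reflects appreciably. For $\cT=0$ each half wire is described by the standard open-boundary model~\cite{FG}.

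The index $a=1,2$ labels particles arriving from the left and from the right. We unfold their paths so that $x<0$ is incoming and $x>0$ is outgoing. The two cases then differ only in one of the exponents
\begin{equation}
\nu_+=\frac1{2g},\qquad
\nu_-=\begin{cases}g/2,&\cR=0,\\ 1/(2g),&\cT=0,\end{cases}
\qquad \nu=\nu_++\nu_- .
\label{nu}
\end{equation}

We work in the Tomonaga limit $k_Fd\gg1$~\cite{Tomonaga}, and take the following as the definition of the model. Scattering is instantaneous, and gradient corrections in $1/(k_Fd)$ are dropped. The probability $\eta_k$ varies slowly and vanishes at the bottom of the band. It equals a constant $\eta_0$ in the range explored by the incoming Fermi level.

The observable proposed in Ref.~\cite{F19} is the emitted flux per channel, $\eta(\omega)\dd\omega/2\pi$, with $\omega$ measured from the initial Fermi energy. In the stationary state,
\begin{equation}
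\eta(\omega)=\eta_0\int\dd t\,\ee^{-i\omega t}C(t),\qquad C(t)=\langle\psi_1^\dagger(0^-,t)\psi_1(0^-,0)\rangle .
\label{eta}
\end{equation}
Free fermions give $\eta_0\theta(-\omega)$. Since $C(-t)=C(t)^*$, we take $t>0$.

\emph{Exact solution ---} Consider operators $\exp\sum_a\int_x u_a(x)\rho_a(x)$, where $\rho_a$ is the density in channel $a$. The Hamiltonian maps this family into itself. So does the loss, because it deletes each particle independently. In the Heisenberg picture it acts as
\begin{equation}
u\to u+\lambda(u),\qquad \lambda(u)=\ln\big(1-\eta_0+\eta_0\ee^{-u}\big).
\label{thin}
\end{equation}
By bosonization, $\psi^\dagger$ belongs to the same family. The many-body evolution therefore reduces to that of a function. Its value $u_a(s)$ at the loss, at time $s<t$, obeys~\cite{SM}
\begin{equation}
u_a(s)=i\chi_a(t-s)-i\theta(-s)\chi_a(-s)+\int_s^t\dd s'\,K(s'-s)\,\lambda\big(u_a(s')\big).
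\label{volterra}
\end{equation}
The kernels are properties of the lossless wire, given in Eqs.~\eqref{chi} and~\eqref{K}. The phase $\chi_a$ is imprinted on $\psi_1^\dagger$ by an outgoing particle. The kernel $K$ describes how that particle changes the incoming density, and hence later losses. The correlation function follows from $u_a$ by the quadrature~\eqref{exact}, provided the arguments of the logarithms do not vanish along the solution.

\emph{Fermi edge ---} We show in Ref.~\cite{SM} that this proviso holds in two domains: for any interaction below a finite loss threshold, and for any loss below a finite interaction threshold. There, $u_a(s)$ has a plateau $\bar u_a$ for $0<s<t$, fixed by
\begin{equation}
\bar u_a=i\bar\chi_a-\frac{1-g}{2}\lambda(\bar u_a),\qquad \bar\chi_1=\pi(\nu-1),\quad\bar\chi_2=\pi(\nu_+-\nu_-).
\label{plateau}
\end{equation}
At long times $C(t)\propto t^{-\beta}\ee^{-zt}$, with
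\begin{subequations}
\label{main}
\begin{align}
z&\equiv\frac1{\tau_\phi}+i\Omega=-\sum_af(\bar u_a),\qquad f(u)=\int_0^{k_F}\frac{\dd k}{2\pi}\ln\big(1-\eta_k+\eta_k\ee^{-u}\big),\\
\beta&=\sum_{\sigma=\pm}\frac1{\nu_\sigma}\Big[\nu_\sigma+\frac{g}{4\pi i}\big(\lambda(\bar u_1)+\sigma\lambda(\bar u_2)\big)\Big]^2 .
\end{align}
\end{subequations}
Equations~\eqref{volterra}--\eqref{main} are our main result. Whenever the dephasing rate $1/\tau_\phi$ is positive, $\eta(\omega)$ is analytic, and no power law or logarithm survives at the Fermi energy.

For weak interactions and arbitrary $\eta_0$ they give
\begin{equation}
\beta=1+\alpha\cR+O(\alpha^2),\qquad \frac1{\tau_\phi}=\frac{\pi\alpha^2}{4}\int_0^{k_F}\dd k\,\eta_k(1-\eta_k)+O(\alpha^3).
\label{weak}
\end{equation}
The first relation reproduces the first-order correction $\delta\eta=\alpha\cR\eta_0\ln|d\omega|$ of Ref.~\cite{F19}, which is a check of the solution. The resummation differs, however. On the line $\cT=0$ the RG lets $\cR$ flow, which produces a term $\alpha^2\ln^2t$ in $\ln C$. The exact solution has no such term, and its exponent is set by the \emph{bare} $\cR$.

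The second relation limits the scaling regime to $\ln(t/d)\lesssim2\ln(1/|\alpha|)$. At fixed loss, the RG variable $|\alpha|\ln(t/d)$ therefore never becomes large. For $\alpha\to0$ the edge tends to
\begin{equation}
\eta(\omega)=\frac{\eta_0}{\pi}\arg\big(\omega+\Omega+i/\tau_\phi\big).
\label{step}
\end{equation}
At the shifted edge $\omega=-\Omega$, the escape probability is $\eta_0/2$ rather than zero.

\emph{Anomalous Zeno law ---} We now let the interaction be arbitrary and the total loss rate $I$ be small. This describes weak dissipation for $\cR=0$, where $I\propto\gamma$, and the Zeno regime for $\cT=0$, where $I\propto1/\gamma$. Then $\beta\to\nu$ and
\begin{equation}
z=\frac I2\sum_a\big(1-\ee^{-i\bar\chi_a}\big),\qquad
\frac1{\tau_\phi}=I\times\begin{cases}1-\sin\dfrac{\pi g}{2}\,\sin\dfrac{\pi}{2g},&\cR=0,\\[2mm] \cos^2\dfrac{\pi}{2g},&\cT=0.\end{cases}
\label{z}
\end{equation}
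For $\nu<2$, $g\neq1$ and $\omega$ of order $I$, the spectrum takes the scaling form
\begin{equation}
\eta(\omega)\simeq\frac{\eta_0Z}{\Gamma(\nu)}\,\frac{\operatorname{Im}\,(\omega+\Omega+i/\tau_\phi)^{\nu-1}}{\sin[\pi(\nu-1)]}.
\label{line}
\end{equation}
Here $Z\sim d^{\nu-1}$ is the ground-state amplitude defined in Eq.~\eqref{C0}. Well below the edge $\eta\propto|\omega|^{\nu-1}$. For $\cT=0$ this extends the exponent $\alpha$ of Ref.~\cite{F19} to $1/g-1$.

Equation~\eqref{line} is strictly positive, because $|\nu-1|<1$ and the argument of $\omega+\Omega+i/\tau_\phi$ lies in $(0,\pi)$. Since $\eta_0\propto I$, it gives $\eta(0)\propto I^\nu$, that is,
\begin{equation}
\eta(0)\propto\begin{cases}\gamma^{(g+1/g)/2},&\gamma\to0,\\ \gamma^{-1/g},&\gamma\to\infty.\end{cases}
\label{zeno}
\end{equation}
Fluctuations thus change the exponent of the Zeno law, but do not block the escape at finite $\gamma$.

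The Zeno branch of Eq.~\eqref{z} vanishes at $g=1/3,1/5,\dots$, where each lost particle imprints a multiple of $2\pi$. This persists beyond leading order in the loss. Indeed, $\lambda(\bar u_a)=0$ then solves Eq.~\eqref{plateau}, so that $z=0$ and $\beta=1/g$ exactly, throughout the first domain above. At these couplings $C(t)$ keeps its algebraic tail in the presence of a finite shot noise. An effective temperature cannot describe this.

\emph{Point-like loss ---} The loss of Ref.~\cite{F19} both reflects and transmits. Its master equation is
\begin{equation}
\partial_t\varrho=-i[H,\varrho]+\epsilon\big(L\varrho L^\dagger-\tfrac12\{L^\dagger L,\varrho\}\big),\qquad L=\int_x\varphi(x)\big[\psi_1(x)+\psi_2(x)\big],
\label{lindblad}
\end{equation}
where $\varphi$ is a smoothed delta function. Weak dissipation corresponds to the uncut wire with $\epsilon=\gamma$. For the Zeno regime we use the dual description of Ref.~\cite{F20}, with the wire cut and $\epsilon\propto1/\gamma$. The cross terms between $\psi_1$ and $\psi_2$ generate backscattering in the first case and tunneling in the second. For suitable $g$ they are relevant perturbations.

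They nevertheless drop out. Let $C(t)=\frac12\langle L^\dagger(t)L(0)\rangle$, let $C_0$ be its ground-state value, and set $I=\epsilon\langle L^\dagger L\rangle_0$. Let $\epsilon\to0$, with $t$ and the time since the quench of order $1/\epsilon$. Then, for every $g$,
\begin{equation}
C(t)/C_0(t)\to\ee^{-zt},
\label{limit}
\end{equation}
with $z$ given by Eq.~\eqref{z}. The derivation~\cite{SM} bounds all orders in $\epsilon$ and does not use the Tomonaga limit. Each cross term costs a factor $\epsilon^{2\nu_-}$, so dephasing always sets in while backscattering is still weak. For $1/2<g<3$ and $g\ne1$, Eqs.~\eqref{line} and~\eqref{zeno} hold as well. Here the spectrum is recorded over a time $\tau/\epsilon$, and $\tau\to\infty$ is taken after $\epsilon\to0$.

\emph{Range of validity ---} We have not solved the point-like loss at intermediate $\gamma$, where $\cR\cT$ is not small. For that loss, our limit also does not exclude structures much narrower than $I$. Since the rate in Eq.~\eqref{weak} involves only $\eta_k$, we expect it to hold for any scatterer, but we have not shown this. The linear dispersion matters for the numerical value of $z$. With band curvature, deep holes imprint momentum-dependent phases, which should lift the zeros at $g=1/3,1/5,\dots$. Finally, the temperature and the level spacing must be small compared with $1/\tau_\phi$.

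\emph{Conclusions ---} A Luttinger liquid with a purely transmissive or purely reflective loss is exactly solvable in the Tomonaga limit. The solution replaces the perturbative zero of the escape probability by a broadened edge with known exponent, width and shift. A point-like loss shares this edge at weak and strong dissipation. Energy-resolved detection of the emitted atoms would give access to the Zeno exponent $1/g$ and to the ratio $1/(I\tau_\phi)$, which in this model depends on $g$ alone.

\begin{thebibliography}{99}
\bibitem{Barontini} G. Barontini \emph{et al.}, Phys. Rev. Lett. \textbf{110}, 035302 (2013).
\bibitem{Corman} L. Corman \emph{et al.}, Phys. Rev. A \textbf{100}, 053605 (2019).
\bibitem{F19} H. Fr\"oml, A. Chiocchetta, C. Kollath, and S. Diehl, Phys. Rev. Lett. \textbf{122}, 040402 (2019).
\bibitem{KF} C. L. Kane and M. P. A. Fisher, Phys. Rev. B \textbf{46}, 15233 (1992).
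\bibitem{Mueller} T. M\"uller, M. Gievers, H. Fr\"oml, S. Diehl, and A. Chiocchetta, Phys. Rev. B \textbf{104}, 155431 (2021).
\bibitem{Gievers} M. Gievers, T. M\"uller, H. Fr\"oml, S. Diehl, and A. Chiocchetta, arXiv:2312.12656.
\bibitem{F20} H. Fr\"oml, C. Muckel, C. Kollath, A. Chiocchetta, and S. Diehl, Phys. Rev. B \textbf{101}, 144301 (2020).
\bibitem{Review} L. M. Sieberer, M. Buchhold, J. Marino, and S. Diehl, arXiv:2312.03073.
\bibitem{NBM} S. Ngo Dinh, D. A. Bagrets, and A. D. Mirlin, Phys. Rev. B \textbf{81}, 081306(R) (2010); arXiv:1205.3464.
\bibitem{RLH} B. Rosenow, I. P. Levkivskyi, and B. I. Halperin, Phys. Rev. Lett. \textbf{116}, 156802 (2016).
\bibitem{GGM} D. B. Gutman, Y. Gefen, and A. D. Mirlin, Phys. Rev. B \textbf{81}, 085436 (2010).
\bibitem{LS} I. P. Levkivskyi and E. V. Sukhorukov, Phys. Rev. Lett. \textbf{103}, 036801 (2009).
\bibitem{KNB} M. Kindermann, Yu. V. Nazarov, and C. W. J. Beenakker, Phys. Rev. B \textbf{69}, 035336 (2004).
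\bibitem{MAB} B. Muzykantskii, N. d'Ambrumenil, and B. Braunecker, Phys. Rev. Lett. \textbf{91}, 266602 (2003).
\bibitem{TBW} Q. Tang, R. Barad, and X. Wen, arXiv:2606.19465.
\bibitem{Bai} C. Bai, arXiv:2607.08827.
\bibitem{FG} M. Fabrizio and A. O. Gogolin, Phys. Rev. B \textbf{51}, 17827 (1995).
\bibitem{Tomonaga} S. Tomonaga, Prog. Theor. Phys. \textbf{5}, 544 (1950).
\bibitem{SM} See the Supplemental Material below.
\bibitem{Haldane} F. D. M. Haldane, J. Phys. C \textbf{14}, 2585 (1981).
\bibitem{LL} L. S. Levitov and G. B. Lesovik, JETP Lett. \textbf{58}, 230 (1993).
\bibitem{Schwarz} F. Schwarz \emph{et al.}, Phys. Rev. B \textbf{94}, 155142 (2016).
\bibitem{MS} O. A. McBryan and T. Spencer, Commun. Math. Phys. \textbf{53}, 299 (1977); T. Koma and H. Tasaki, Phys. Rev. Lett. \textbf{68}, 3248 (1992).
\end{thebibliography}

\section*{\large Supplemental Material}
\setcounter{equation}{0}
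\renewcommand{\theequation}{S\arabic{equation}}

\section*{I. Bosonization of the lossless wire}

We assume that $\widetilde V(q)$ is even, analytic and rapidly decaying in a strip around the real axis, and that $\dd\omega_q/\dd q>0$. In unfolded coordinates let $\rho_\sigma=(\delta\rho_1+\sigma\delta\rho_2)/\sqrt2$, with $\sigma=\pm$ and $\delta\rho_a$ the deviation from the initial density. Then~\cite{Haldane,FG}
\begin{equation}
H=\sum_\sigma\Big\{\pi\int_x\rho_\sigma^2+\frac12\int_{x,y}\big[V(x-y)+p_\sigma V(x+y)\big]\rho_\sigma(x)\rho_\sigma(y)\Big\}.
\end{equation}
Here $p_\sigma=\sigma$ for the uncut wire ($\cR=0$), and $p_\sigma=1$ for the cut wire ($\cT=0$).

Up to Klein factors, $\psi_a^\dagger\propto\ee^{i\Phi_a}$ and $\delta\rho_a=-\partial_x\Phi_a/2\pi$. With $g_q=\ee^{-2\vartheta_q}$, the normal-mode expansion is
\begin{equation}
\Phi_a(x,t)=\sum_\sigma\sigma^{a-1}\int_0^\infty\frac{\dd q}{\sqrt{2q}}\Big[\big(\cosh\vartheta_q\,\ee^{iqx}+p_\sigma\sinh\vartheta_q\,\ee^{-iqx}\big)b_{\sigma q}\ee^{-i\omega_qt}+\text{h.c.}\Big].
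\label{modes}
\end{equation}
Define $\nu_\sigma(q)=\frac12\ee^{2p_\sigma\vartheta_q}$, which reduces to Eq.~\eqref{nu} at $q=0$. At $x=0$,
\begin{equation}
\begin{pmatrix}\Phi_a(t)\\ \delta\rho_a(t)\end{pmatrix}
=\sum_\sigma\sigma^{a-1}\int_0^\infty\frac{\dd q}{\sqrt q}
\begin{pmatrix}\sqrt{\nu_\sigma(q)}\\ \dfrac{g_q}{4\pi\sqrt{\nu_\sigma(q)}}\,\partial_t\end{pmatrix}
\big(b_{\sigma q}\ee^{-i\omega_qt}+\text{h.c.}\big).
\label{local}
\end{equation}

Two relations follow from the bosonic commutators. First, for $\tau\neq0$ one has $\psi_1^\dagger(\tau)\psi_a^\dagger(0)=-\ee^{i\chi_a(\tau)}\psi_a^\dagger(0)\psi_1^\dagger(\tau)$, with
\begin{equation}
\chi_{a}(\tau)=2\int_0^\infty\frac{\dd q}{q}\Big\{\big[\nu_+(q)+(-1)^{a-1}\nu_-(q)\big]\sin\omega_q\tau-\delta_{a1}\sin q\tau\Big\}.
\label{chi}
\end{equation}
Second, $[\delta\rho_a(\tau),i\Phi_b(0)]=\delta_{ab}[\delta(\tau)+K(\tau)]$, with
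\begin{equation}
K(\tau)=\frac1\pi\int_0^\infty\dd q\,\big(\cos\omega_q\tau-\cos q\tau\big),\qquad\int_0^\infty\dd\tau\,K(\tau)=\frac{g-1}{2}.
\label{K}
\end{equation}
Shifting the $q$ contour shows that $K(\tau)$ and $\chi_a(\tau)-\bar\chi_a$ decay exponentially as $\tau\to+\infty$.

With $\nu(q)=\nu_+(q)+\nu_-(q)$, the ground-state correlation function is
\begin{equation}
C_0(t)=\frac{1}{2\pi(it+0)}\exp\Big\{-\int_0^\infty\frac{\dd q}{q}\big[\nu(q)(1-\ee^{-i\omega_qt})-(1-\ee^{-iqt})\big]\Big\}\simeq\frac{Z}{2\pi}(it)^{-\nu}.
\label{C0}
\end{equation}
The last form holds for $t\gg d$ and defines $Z>0$.

\section*{II. Solution of the dissipative dynamics}

\subsection*{Action of the loss}

The loss is a beam splitter with an empty second port. In the Heisenberg picture it multiplies each field in a normally ordered product by $\sqrt{1-\eta_0}$, up to a phase. Applying this to the identity
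\begin{equation}
\exp\int_xu\,\psi^\dagger\psi=\;:\exp\int_x(\ee^u-1)\psi^\dagger\psi:
\end{equation}
replaces $\ee^u-1$ by $(1-\eta_0)(\ee^u-1)$. This is Eq.~\eqref{thin}.

In our problem $u$ varies on the scale $d$. In the Tomonaga limit the rule thus applies to each momentum separately, with $\lambda_k(u)=\ln(1-\eta_k+\eta_k\ee^{-u})$. The incoming occupation $n_k$ differs from the Fermi sea only where $\eta_k=\eta_0$. The particles crossing the loss in a time $\dd s$ therefore add to the exponent
\begin{equation}
\dd s\int\frac{\dd k}{2\pi}\,\lambda_k(u)\,n_k=\dd s\,\big[f(u)+\lambda(u)\,\delta\rho(0,s)\big].
\label{slice}
\end{equation}
The first term is the binomial generating function of Ref.~\cite{LL}. The second is an operator, and is responsible for the feedback. Equation~\eqref{slice} is the only step that uses the Tomonaga limit.

\subsection*{One-particle correlation function}

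By the regression theorem, $C(t)$ is obtained in three steps. We evolve $\psi_1^\dagger(t)$ back to time $0$, multiply on the right by $\psi_1(0)$, and evolve the product back to the initial time. We use the interaction picture with respect to $H$, and write $\lambda_a(s)=\lambda(u_a(s))$.

By Eq.~\eqref{slice}, the operator at time $s$ is a number times $\ee^{Y(s)}$, where
\begin{equation}
Y(s)=i\Phi_1(t)-i\theta(-s)\Phi_1(0)+\sum_a\int_s^t\dd s'\,\lambda_a(s')\,\delta\rho_a(s').
\label{Y}
\end{equation}
The fermionic singularities of this operator are created at $x=0^-$ and move upstream as $s$ decreases. They never cross the loss, which therefore acts only on a smooth function $u$.

The value of this function at the loss is read off from $\ee^{Y}\psi_a^\dagger(0^+,s)\ee^{-Y}=\pm\ee^{u_a(s)}\psi_a^\dagger(0^+,s)$, where the sign is the fermionic one. By Eq.~\eqref{chi}, the first two terms of $Y$ contribute $i\chi_a(t-s)-i\theta(-s)\chi_a(-s)$. By Eq.~\eqref{K}, the third contributes $\int_s^t\dd s'K(s'-s)\lambda_a(s')$. This gives Eq.~\eqref{volterra}. The logarithms are continued from the value $0$ at $s=t$.

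Three factors make up $C/C_0$:
\begin{enumerate}
\item The terms $f$ in Eq.~\eqref{slice} give $\exp\sum_a\int\dd s\,f(u_a)$.
\item Merging $\psi_1(0)$ into the exponential gives, besides the lossless phase, the factor $\exp\{-\frac12\int_0^t\dd s\,\lambda_1(s)[\delta(s)+K(s)]\}$. The delta function counts fully, because a particle at $x=0^-$ crosses the loss at time $0^+$.
\item The ground-state average is $\langle\ee^Y\rangle_0=\exp\frac12\langle Y^2\rangle_0$.
\end{enumerate}
For the last factor, Eq.~\eqref{local} shows that $b^\dagger_{\sigma q}$ and $b_{\sigma q}$ enter $Y$ with coefficients $iA_\sigma(\omega_q)/\sqrt q$ and $iA_\sigma(-\omega_q)/\sqrt q$, where
\begin{equation}
A_\sigma(\omega)=\sqrt{\nu_\sigma(q)}\,(\ee^{i\omega t}-1)+\frac{g_q\,\omega}{4\pi\sqrt{\nu_\sigma(q)}}\int_{-\infty}^t\dd s\,\ee^{i\omega s}\big[\lambda_1(s)+\sigma\lambda_2(s)\big].
\label{A}
\end{equation}
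We have sent the initial time to $-\infty$, which Sec.~III justifies. Collecting the factors,
\begin{align}
\ln\frac{C(t)}{C_0(t)}={}&\sum_a\int_{-\infty}^t\dd s\,f\big(u_a(s)\big)-\frac12\lambda_1(0)-\frac12\int_0^t\dd s\,K(s)\lambda_1(s)\nonumber\\
&-\frac12\sum_\sigma\int_0^\infty\frac{\dd q}{q}\Big[A_\sigma(\omega_q)A_\sigma(-\omega_q)-\nu_\sigma(q)\,|\ee^{i\omega_qt}-1|^2\Big].
\label{exact}
\end{align}

\section*{III. Long-time behavior and spectrum}

\subsection*{Existence of the plateau}

Let $\kappa=\int_0^\infty\dd\tau|K(\tau)|$. Let $m$ be the supremum, over $a$, $s$ and $t$, of the modulus of the source term in Eq.~\eqref{volterra}. Regard that equation as a fixed-point problem for $\lambda_a(s)$ on the ball $\sup|\lambda_a|\le1$. On this ball $|\operatorname{Re}u|\le\kappa$ and $|u|\le m+\kappa$. Suppose that
\begin{equation}
\max_k\eta_k\cdot\min\big(1+\ee^\kappa,\;\ee^{m+\kappa}-1\big)\le\tfrac12,\qquad 2\eta_0\kappa\,\ee^\kappa<1 .
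\label{cond}
\end{equation}
These conditions hold for any interaction if $\max_k\eta_k$ is small enough. They also hold for any loss if $m+\kappa\le1/3$.

The first condition keeps the arguments of all logarithms within distance $1/2$ of unity. Hence $|\lambda|\le\ln2$ and $|\dd\lambda/\dd u|\le2\eta_0\ee^\kappa$. The second condition then makes the map a contraction, uniformly in $t$. The same estimate shows that Eq.~\eqref{plateau} has a unique solution in the ball.

Since $K$ decays exponentially, the map is still a contraction in the norm weighted by $\ee^{c\min(|s|,|t-s|)}$, for small $c>0$. The step function $\lambda(\bar u_a)\theta(s)\theta(t-s)$ solves the equation up to an error that is bounded in this norm. The true solution thus differs from the step only by terms localized exponentially at $s=0$ and $s=t$. Comparing solutions for different $t$ in the same way shows that these edge terms converge as $t\to\infty$.

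The first line of Eq.~\eqref{exact} is therefore $-zt+\text{const}+o(1)$. In Eq.~\eqref{A}, the edge terms carry a factor $\omega$, and the step gives at small $\omega$
\begin{equation}
A_\sigma(\omega)\simeq\frac{\ee^{i\omega t}-1}{\sqrt{\nu_\sigma}}\Big[\nu_\sigma+\frac{g}{4\pi i}\big(\lambda(\bar u_1)+\sigma\lambda(\bar u_2)\big)\Big].
\end{equation}
The second line of Eq.~\eqref{exact} is then $-(\beta-\nu)\ln t+\text{const}+o(1)$. Together with Eq.~\eqref{C0}, this establishes Eqs.~\eqref{main}.

\subsection*{Limiting cases}

For small $\alpha$, $(\bar\chi_1,\bar\chi_2)$ equals $(\pi\alpha,0)$ if $\cT=0$ and $(0,\pi\alpha)$ if $\cR=0$, up to $O(\alpha^2)$. Moreover $\operatorname{Re}\bar u_a=O(\alpha^3)$, and $\lambda_k(u)=-\eta_ku+\frac12\eta_k(1-\eta_k)u^2+O(u^3)$. Inserting this in Eqs.~\eqref{main} gives Eq.~\eqref{weak}. At times of order $\tau_\phi$, the edge terms and $(\beta-1)\ln t$ vanish as $\alpha\to0$. Hence $C\to\ee^{-zt}/2\pi(it+0)$, whose Fourier transform gives Eq.~\eqref{step}.

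For small loss, $\bar u_a\to i\bar\chi_a$ and $f(u)\to\frac12I(\ee^{-u}-1)$, which gives Eq.~\eqref{z}. At times of order $1/I$ one has $C\simeq C_0\ee^{-zt}$. At shorter times $C/C_0-1=O(It)$. For $\nu<2$ the Fourier transform of $C-C_0$ is thus dominated by $t\sim1/I$, where Eq.~\eqref{C0} takes its asymptotic form. Adding the lossless spectrum $\eta_0Z|\omega|^{\nu-1}\theta(-\omega)/\Gamma(\nu)$, we obtain
\begin{equation}
\eta(\omega)\simeq\frac{\eta_0Z}{\pi}\,\Gamma(1-\nu)\operatorname{Re}\big[\ee^{-i\pi\nu/2}(z+i\omega)^{\nu-1}\big].
\end{equation}
The reflection formula for $\Gamma(1-\nu)$ turns this into Eq.~\eqref{line}.

\section*{IV. Point-like loss}

Let $\varphi$ be smooth, with compact support and unit integral. Write $L=L_1+L_2$ for the two channels in Eq.~\eqref{lindblad}. The loss is switched on at time $-\tau_0/\epsilon$, and $t\le\tau/\epsilon$. The spectrum is given by Eq.~\eqref{eta} with $\eta_0=\epsilon$, and $C_0$ has the same asymptotic form as in Eq.~\eqref{C0}. Below, $M$ denotes constants that may depend on $V$, $\varphi$, $\tau$ and $\tau_0$, but not on $\epsilon$ or on the order of the expansion.

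Each order in $\epsilon$ inserts, at a time $s$, the map
\begin{equation}
X\to\mp L^\dagger(s)XL(s)-\tfrac12\{L^\dagger(s)L(s),X\}.
\label{D}
\end{equation}
The upper sign applies for $0<s<t$, where $X$ is odd in the fermions~\cite{Schwarz}. The series converges because $L$ is bounded. Its $n$th term is an integral, over $s_1>\dots>s_n$, of at most $4\cdot12^n$ ground-state averages $\langle X\rangle_0$.

Each such $X$ is a product of $N=2n+2$ operators $L_a^\dagger$ or $L_a$. We denote their times by $t_j$, their channels by $a_j$, and their charges by $e_j=+1$ or $-1$, respectively. Only products that are neutral in each channel contribute.

\subsection*{Uniform bound}

We first show that $|\langle X\rangle_0|\le M^Nt^{-\nu}$, by adapting the complex gauge transformation of Ref.~\cite{MS} to real time. Set $\ell=Nd$ and
\begin{equation}
S_\sigma(\omega)=\sum_je_j\sigma^{a_j-1}\ee^{i\omega t_j},\qquad
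B=i\sum_\sigma\int_{\omega_q<1/\ell}\frac{\dd q}{\sqrt q}\sqrt{\nu_\sigma(q)}\,S_\sigma^*(\omega_q)\,b_{\sigma q}.
\end{equation}
The quantity $E=[B,B^\dagger]=\sum_\sigma\int_{\omega_q<1/\ell}\dd q\,\nu_\sigma(q)|S_\sigma|^2/q$ is finite by neutrality. Since $B|0\rangle=0$,
\begin{equation}
|\langle X\rangle_0|=|\langle0|\ee^{-B}(\ee^BX\ee^{-B})|0\rangle|\le\ee^{E/2}\,\|\ee^BX\ee^{-B}\| .
\end{equation}

Conjugation by $\ee^B$ multiplies the $j$th field by $\exp\{ie_j[B,\Phi_{a_j}(x,t_j)]\}$. At $x=0$ the product of these factors is $\ee^{-E}$. On the support of $\varphi$, the mode functions in Eq.~\eqref{modes} differ from their values at $x=0$ by $O(q)$. As $|S_\sigma|\le N$, each exponent changes by at most $O(N/\ell)=O(1)$. The fermionic identity $\|\int_xh\psi\|=\|h\|_2$ then gives
\begin{equation}
|\langle X\rangle_0|\le M^N\ee^{-E/2},\qquad E=\sum_\sigma\nu_\sigma E_\sigma+O(1),\qquad E_\sigma=\int_0^{1/\ell}\frac{\dd\omega}{\omega}|S_\sigma(\omega)|^2 .
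\label{EB}
\end{equation}
Replacing $\nu_\sigma(q)\dd q/q$ by $\nu_\sigma\dd\omega/\omega$ has cost $O(N^2/\ell^2)=O(1)$.

To bound $E_\sigma$ from below, consider the step function $h_\sigma(s)=\sum_{t_j>s}e_j\sigma^{a_j-1}$. It has compact support, and its Fourier transform satisfies $|\hat h_\sigma|=|S_\sigma|/\omega$. Each insertion~\eqref{D} contains two operators at equal times. Hence $h_\sigma$ is an odd integer on $(0,t)$ and an even integer elsewhere. It follows that
\begin{equation}
W_\sigma(r)\equiv\int\dd s\,|h_\sigma(s+r)-h_\sigma(s)|^2\ge2r\qquad\text{for }r\le t .
\end{equation}

With $r_0=N^2\ell$, Parseval's identity gives
\begin{equation}
\int_{r_0}^\infty\frac{\dd r}{r^2}W_\sigma(r)=\int_0^\infty\dd\omega\,|\hat h_\sigma|^2\,\frac2\pi\int_{r_0}^\infty\dd r\,\frac{1-\cos\omega r}{r^2}\le E_\sigma+\frac4\pi .
\label{parseval}
\end{equation}
For $\omega<1/\ell$ we have bounded the weight multiplying $|\hat h_\sigma|^2$ by $\omega$. For $\omega>1/\ell$ we have bounded it by $4/(\pi r_0)$ and used $|\hat h_\sigma|\le N/\omega$.

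Therefore $E_\sigma\ge2\ln(t/r_0)-4/\pi$. Equation~\eqref{EB} gives the claimed bound, after absorbing $r_0^\nu$ into $M^N$. At $t=\tau/\epsilon$ the series for $C/C_0$ is thus dominated by $\sum_nM^{n+1}/n!$, and the limit $\epsilon\to0$ can be taken under the sum and the integrals.

\subsection*{Limit of each term}

Fix $n$, and fix rescaled times $\epsilon s_i$ that are distinct from each other and from $0$ and $\tau$. Suppose that $n'$ insertions are cross terms, with $L^\dagger$ and $L$ in different channels. Each of them makes $h_-$ jump by $\pm2$, so that
\begin{equation}
E_+=2\ln(1/\epsilon)+O(1),\qquad E_-=(2+4n')\ln(1/\epsilon)+O(1).
\end{equation}
By Eq.~\eqref{EB}, such a term is $O(\epsilon^{2\nu_-n'})$ relative to $C_0$. Only $n'=0$ survives. Neutrality then places both external operators in the same channel, say channel 1.

An average of vertex operators is the product of its two-point factors. Factors linking times separated by $O(1/\epsilon)$ are smooth in the positions, and their logarithmic derivatives vanish in the limit. Their moduli cancel between the two members of a neutral insertion. Each insertion thus reduces to $\epsilon\langle L_a^\dagger L_a\rangle_0=I/2$, times the phase needed to bring its two operators together.

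In the anticommutator of Eq.~\eqref{D} they are already adjacent. In the jump term, Eq.~\eqref{chi} gives the phase $\ee^{-i\bar\chi_a}$ for $0<s<t$. For $s<0$ the phases of the two external operators cancel. An insertion therefore contributes $\frac I2\sum_a(\ee^{-i\bar\chi_a}-1)=-z$ for $0<s<t$, and zero for $s<0$. Summing over $n$ gives Eq.~\eqref{limit}, independently of $\tau_0$.

\subsection*{Short times and the spectrum}

It remains to show that times $t\ll1/\epsilon$ do not affect the edge. Take $t\ge d$; smaller $t$ obey the same bounds with $t$ replaced by $d$. We classify the terms of $C-C_0$ by their latest insertion $s_1$.
\begin{enumerate}
\item If $s_1>-2t$, the uniform bound gives a contribution $O(\epsilon t)\,t^{-\nu}$.
\item Let $s_1<-2t$, with both external operators in the same channel. Their exchange phases with $L(s_1)$ cancel up to smooth, exponentially small terms. The insertion~\eqref{D} then has norm $O(\ee^{-c|s_1|})$, and the contribution is $O(\epsilon\,\ee^{-ct})$.
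\item Let $s_1<-2t$, with the external operators in different channels. Then $h_-=\pm2$ on $(s_1,0)$ and $h_-=0$ for $s>t$. Hence $W_-(r)\ge4(r-t)$ for $2t<r<|s_1|$, and Eq.~\eqref{parseval} improves the uniform bound by a factor $(t/|s_1|)^{2\nu_-}$.
\end{enumerate}
Integrating over $s_1$, we find
\begin{equation}
|C(t)-C_0(t)|\le M(\epsilon t)^\zeta\,t^{-\nu}\qquad\text{for any }0<\zeta<\min(1,2\nu_-).
\end{equation}
For $1/2<g<3$ one can choose $\zeta>\nu-1$ in both geometries. In the variable $\epsilon t$, this is then an integrable bound for $\epsilon^{-\nu}(C-C_0)$. The spectrum recorded over a time $\tau/\epsilon$ therefore converges to that of $C_0\ee^{-zt}$. Letting $\tau\to\infty$ gives Eq.~\eqref{line}, as in Sec.~III.

\end{document}
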